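\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}

\title{A Short Proof of the Local Semicircle Law for\\ Random Matrices with a Fourfold Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-1.5cm}

\begin{abstract}
We give a short proof of Alt's local semicircle law for Hermitian random matrices whose entries
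are independent up to the symmetry $h_{xy}=h_{-y,-x}$ and have a general stochastic variance
profile. The assumptions and the entrywise and averaged error bounds are unchanged, and the
spectral domain is larger. The combinatorial high moment expansion behind the fluctuation
averaging is replaced by a halving argument adapted from statistical learning theory. As a
consequence, we never remove more than one pair $\{x,-x\}$ of indices from the matrix.
Beyond elementary facts, the proof relies only on Burkholder's martingale inequality.
\end{abstract}

\section{Introduction}

Wigner showed in 1955 that the eigenvalue density of a large symmetric matrix with independent
entries is approximately a semicircle \cite{Wigner}. A \emph{local} semicircle law extends this
to spectral windows that shrink with the dimension $N$. It is formulated as an estimate on the
resolvent $G(z)=(H-z)^{-1}$, and $\eta=\Im z$ is the width of the window. Erd\H os, Schlein and
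Yau reached $\eta\approx N^{-1}$ for Wigner matrices in \cite{ESY}. Erd\H os, Knowles, Yau and
Yin \cite{EKYY} treated independent entries whose variances form a stochastic matrix and are at
most $M^{-1}$, where $M$ may be much smaller than $N$. They obtained the error $(M\eta)^{-1}$ for
the normalized trace of $G$.

Alt \cite{Alt} proved the corresponding theorem for Hermitian matrices indexed by $\Z/N\Z$ that
also satisfy $h_{xy}=h_{-y,-x}$. This \emph{fourfold symmetry} appears when a real symmetric
matrix is written in the Fourier basis. His proof follows \cite{EKYY}. It derives separate
self-consistent equations for $G_{xx}$ and $G_{x,-x}$ with nine error terms in total, proves a
weak law, and then improves this law iteratively. The improvement rests on the \emph{fluctuation
averaging}, which says that certain errors of size $\Psi$ have averages of size $\Psi^2$. This is
the hardest step. It is proved by an algorithm that expands the $p$-th moment of the average in
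minors whose order grows with $p$, followed by a count of off-diagonal factors
\cite[Appendix~B]{EKYY}, \cite[Section~6]{Alt}. The same method is used for fourfold correlations
in \cite{AEKGauss}.

Several other routes to local laws are now available. General correlated matrices are treated by
minor expansions in \cite{AEK} and by a diagrammatic cumulant expansion in \cite{EKS}. For
independent entries, He, Knowles and Rosenthal \cite{HKR} obtain the averaged bound from two
nested cumulant expansions. These three works concern mean-field matrices, whose variances are
$O(N^{-1})$. Among the dynamical proofs, that of von Soosten and Warzel \cite{vSW} is short, but
it gives the weaker error $(N\eta)^{-1/2}$ in the bulk, for Wigner matrices with regular entry
densities. The zigzag strategy covers correlated matrices \cite{EHR} and band matrices \cite{ER}
by alternating a flow with a comparison argument, and the Bernoulli flow \cite{HK} dispenses with
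the comparison for Erd\H os--R\'enyi graphs.

The purpose of this article is to prove the theorem of \cite{Alt} in full, with no high moment
expansion, flow or comparison. The main point is that the fluctuation averaging follows from a
first order estimate: removing one pair of rows and columns changes the other resolvent entries
by $O(\Psi^2)$. In learning theory, this kind of insensitivity to a single sample is called
stability. Bousquet, Klochkov and Zhivotovskiy \cite[Theorem~4]{BKZ}, building on Feldman and
Vondr\'ak \cite{FV}, bounded sums of stable, conditionally centered functions by repeatedly
halving the index set. (The logarithm in their bound, which is harmless here, was removed in
\cite{NN}.) Theorem~\ref{thm:FA} below is their argument, adapted to weights, to $L^p$ bounds and
to the rows of a Hermitian matrix, which share entries. We are not aware of an earlier use of it
for local laws.

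Two known devices shorten the rest. First, we apply Schur's formula to the blocks indexed by
$\{x,-x\}$, as is customary for block models (see e.g.\ \cite{AEKN}). This gives one equation
with one fluctuating term. Second, we decrease $\eta$ by factors $M^{\eps}$ as in
\cite{BKY,BK,HKR}. The fluctuation averaging is then available at every step, so a single
induction replaces the weak law and its iterative improvement. This is also why the spectral
domain becomes larger.

The model and the theorem are stated in Section~2, and Section~3 provides the tools. The theorem
is proved in Section~4 and the fluctuation averaging in Section~5.

\section{Main Result}

Let $H=(h_{xy})_{x,y\in\Z/N\Z}$ have centered real or complex entries satisfying
\begin{equation}\label{eq:symmetry}
h_{xy}=\bar h_{yx}=h_{-y,-x}=\bar h_{-x,-y}.
\end{equation}
We assume that there are no other dependencies: choosing one position from each of the sets
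$\{(x,y),(y,x),(-y,-x),(-x,-y)\}$ gives an independent family of entries. Put
$s_{xy}:=\E\abs{h_{xy}}^2$, $r_{xy}:=\E h_{xy}^2$ and $M:=(\max_{x,y}s_{xy})^{-1}$. We require
\begin{equation}\label{eq:assumptions}
\sum_y s_{xy}=1,\qquad \E\abs{h_{xy}}^p\le\mu_p\,s_{xy}^{p/2}\quad(p\in\N),\qquad M\ge N^\delta
\end{equation}
with constants $\mu_p$ and $\delta>0$ independent of $N$. Then $M\le N$ and
$\abs{r_{xy}}\le s_{xy}\le M^{-1}$.

For $z=E+\ii\eta$ with $\eta>0$ we set
\[
G(z):=(H-z)^{-1},\qquad m_N(z):=\frac1N\operatorname{Tr}G(z),\qquad
m(z):=\frac1{2\pi}\int_{-2}^2\frac{\sqrt{4-\lambda^2}}{\lambda-z}\,\mathrm d\lambda,
\]
and recall that $m+m^{-1}=-z$. With $S:=(s_{xy})_{x,y}$ and $R:=(r_{xy})_{x\ne-x,\,y\ne-y}$, the
deterministic control parameters are
\[
\Gamma(z):=\max_{T\in\{S,R\}}\norm{(1-m(z)^2T)^{-1}}_{\ell^\infty\to\ell^\infty},\qquad
\Pi(z):=\sqrt{\frac{\Im m(z)}{M\eta}}+\frac1{M\eta}.
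\]
For fixed $\gamma\in(0,1/2)$ we work on the spectral domain
\begin{equation}\label{eq:domain}
\mathbf D:=\bigl\{E+\ii\eta;\ \abs E\le10,\ 0<\eta\le10,\
\Gamma\Pi\le6M^{-\gamma}\text{ on }[E+\ii\eta,E+10\ii]\bigr\}.
\end{equation}

\begin{defi}[Stochastic Domination]
Let $X,Y\ge0$ be random variables depending on $N$ and on further parameters. We write $X\prec Y$
if, for all $\tau,D>0$, we have $\mathbb P(X>N^\tau Y)\le N^{-D}$ for $N\ge N_0(\tau,D)$, with
$N_0$ independent of the parameters. For a number or a matrix $X$, the notation $X=O_\prec(Y)$
means $\abs X\prec Y$, where $\abs X$ is the operator norm.
\end{defi}

\begin{thm}[Local Semicircle Law]\label{thm:main}
Under the above assumptions,
\[
\abs{G_{xy}(z)-\delta_{xy}m(z)}\prec\sqrt{\frac{\Im m(z)}{M\eta}}+\frac1{M\eta},\qquad
\abs{m_N(z)-m(z)}\prec\frac1{M\eta}
\]
uniformly in $x,y$ and $z\in\mathbf D$.
\end{thm}

\begin{rem}
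Theorem~\ref{thm:main} contains \cite[Theorem~2.3]{Alt}, which states the same bounds on a domain
$\mathbf S$. That domain is a union of segments $[E+\ii\eta_E,E+10\ii]$, $\abs E\le10$, on which
\[
\frac1{M\eta}\le\min\Bigl\{\frac{M^{-\gamma}}{\Gamma^3},\frac{M^{-2\gamma}}{\Gamma^4\Im m}\Bigr\}.
\]
Since $\Gamma\ge1/2$ by Lemma~\ref{lem:m} below, this implies
$\Gamma\Pi\le M^{-\gamma}(\Gamma^{-1}+\Gamma^{-2})\le6M^{-\gamma}$. Hence
$\mathbf S\subset\mathbf D$. The inclusion can be strict. For real entries with $s_{xy}=N^{-1}$
and $E=2$, both $\Gamma^{-1}$ and $\Im m$ are of order $\sqrt\eta$. Up to factors $N^{O(\gamma)}$,
the domain $\mathbf S$ then ends at $\eta=N^{-2/5}$ and $\mathbf D$ at $\eta=N^{-2/3}$.
\end{rem}

The quantity to be estimated is
\[
\Lambda(z):=\max_{x,y}\abs{G_{xy}(z)-\delta_{xy}m(z)}.
\]

\section{Tools}

From now on $N$ is large, $c,C,C_p$ are positive constants independent of $N$ and $z$, and
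$\norm X_p:=(\E\abs X^p)^{1/p}$. By the union bound, $\prec$ is preserved by products of finitely
many terms and by sums and maxima of $N^C$ terms. We also use the following link with moments. If
$\Phi\ge N^{-C}$ is deterministic and $\norm X_p\le N^{C_p}$ for all $p$, then
\begin{equation}\label{eq:moments}
\abs X\prec\Phi\quad\Longleftrightarrow\quad\norm X_p\prec\Phi\ \text{ for every fixed }p\ge2.
\end{equation}
One direction is Markov's inequality. The other follows from
$\E\abs X^p\le(N^\tau\Phi)^p+\norm X_{2p}^p\,\mathbb P(\abs X>N^\tau\Phi)^{1/2}$.

\subsection{Minors and Resolvent Identities}

We call the sets $\{x,-x\}$ \emph{cells} and denote them by $\alpha,\beta,\kappa$. They partition
$\Z/N\Z$, and at most two of them have only one element. For a matrix $A$ we write
$A_{\alpha\beta}:=(A_{xy})_{x\in\alpha,y\in\beta}$. The four positions in \eqref{eq:symmetry} lie
in one such block and its transpose. Therefore \emph{the blocks $H_{\alpha\beta}$ are independent
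up to $H_{\beta\alpha}=H_{\alpha\beta}^*$}. With
$\sigma_{\alpha\beta}:=\sum_{x\in\alpha,y\in\beta}s_{xy}$ we have
\begin{equation}\label{eq:sigma}
\norm{H_{\alpha\beta}}_p\le C_p\,\sigma_{\alpha\beta}^{1/2},\qquad
\sigma_{\alpha\beta}\le\frac4M,\qquad\sum_\beta\sigma_{\alpha\beta}\le2.
\end{equation}
Let $H^{(\alpha)}$ be the minor obtained by deleting the rows and columns in $\alpha$, and let
$G^{(\alpha)}:=(H^{(\alpha)}-z)^{-1}$. The matrix $\Im G:=(G-G^*)/(2\ii)=\eta G^*G$ is positive
definite. Hence the block $G_{\alpha\alpha}$ has an inverse, which we denote by
$G_{\alpha\alpha}^{-1}$. The next lemma holds for every Hermitian matrix, so it also applies to
the minors of $H$.

\begin{lem}\label{lem:resolvent}
We have
\begin{equation}\label{eq:schur}
G_{\alpha\alpha}^{-1}=H_{\alpha\alpha}-z-\sum_{\beta,\kappa\ne\alpha}
H_{\alpha\beta}G^{(\alpha)}_{\beta\kappa}H_{\kappa\alpha},
\end{equation}
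and, for $\beta\ne\alpha$,
\begin{equation}\label{eq:minor}
G_{\alpha\alpha}^{-1}G_{\alpha\beta}=-\sum_{\kappa\ne\alpha}H_{\alpha\kappa}G^{(\alpha)}_{\kappa\beta},
\qquad
G_{\beta\beta}-G^{(\alpha)}_{\beta\beta}=G_{\beta\alpha}G_{\alpha\alpha}^{-1}G_{\alpha\beta}.
\end{equation}
For every cell $\beta$,
\begin{equation}\label{eq:ward}
\sum_\kappa\abs{G_{\kappa\beta}}^2\le\frac2\eta\,\abs{\Im G_{\beta\beta}}.
\end{equation}
If $z=E+\ii\eta$ and $z'=E+\ii\eta'$ with $\eta\le\eta'\le K\eta$, then
\begin{equation}\label{eq:scale}
\abs{G_{\beta\beta}(z)-G_{\beta\beta}(z')}\le K\,\abs{\Im G_{\beta\beta}(z')}.
\end{equation}
\end{lem}

\begin{proof}
The identities \eqref{eq:schur} and \eqref{eq:minor} are Schur's formulas for the inverse of
$H-z$, partitioned according to $\alpha$ and its complement. The left side of \eqref{eq:ward} is
at most $\operatorname{Tr}(G^*G)_{\beta\beta}=\eta^{-1}\operatorname{Tr}\Im G_{\beta\beta}$.
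Finally, $\abs{\lambda-z'}\le K\abs{\lambda-z}$ for $\lambda\in\R$, so
\[
\Bigl|\frac1{\lambda-z}-\frac1{\lambda-z'}\Bigr|\le\frac{K\eta'}{\abs{\lambda-z'}^2}
=K\Im\frac1{\lambda-z'}.
\]
The spectral theorem and the Cauchy--Schwarz inequality give
$\abs{\langle f,(G(z)-G(z'))g\rangle}^2\le K^2\langle f,\Im G(z')f\rangle\langle g,\Im G(z')g\rangle$.
Taking unit vectors $f,g$ supported in $\beta$ proves \eqref{eq:scale}.
\end{proof}

\subsection{Partial Expectation}

We set $\E_\alpha X:=\E[X\,|\,H^{(\alpha)}]$ and $\F_\alpha X:=X-\E_\alpha X$. On functions of $H$,
the operator $\E_\alpha$ integrates out the independent variables that occur in the rows indexed
by $\alpha$. By Fubini's theorem, \emph{the projections $\E_\alpha$ commute}, although different
rows share entries. They are contractions in $L^p$.

Burkholder's inequality \cite{Burkholder} states that
$\norm{\sum_jU_j}_p\le C_p\norm{(\sum_jU_j^2)^{1/2}}_p$ for real martingale differences $U_j$ and
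$1<p<\infty$. For $p\ge2$, the triangle inequality in $L^{p/2}$ turns it into
\begin{equation}\label{eq:burkholder}
\Bigl\|\sum_jU_j\Bigr\|_p\le b_p\Bigl(\sum_j\norm{U_j}_p^2\Bigr)^{1/2}
\end{equation}
with a constant $b_p$. By treating real and imaginary parts of entries separately and enlarging
$b_p$, we may use \eqref{eq:burkholder} for complex matrices of size at most $2\times2$. It yields
the block form of the usual large deviation bounds (cf.\ \cite[Appendix~C]{EKYY}).

\begin{lem}\label{lem:LD}
If the blocks $A_\beta$ and $A_{\beta\kappa}$ are bounded functions of $H^{(\alpha)}$, then
\[
\Bigl|\sum_{\beta\ne\alpha}H_{\alpha\beta}A_\beta\Bigr|^2
\prec\sum_{\beta\ne\alpha}\sigma_{\alpha\beta}\abs{A_\beta}^2,\qquad
\Bigl|\F_\alpha\sum_{\beta,\kappa\ne\alpha}H_{\alpha\beta}A_{\beta\kappa}H_{\kappa\alpha}\Bigr|^2
\prec\sum_{\beta,\kappa\ne\alpha}\sigma_{\alpha\beta}\sigma_{\alpha\kappa}\abs{A_{\beta\kappa}}^2.
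\]
\end{lem}

\begin{proof}
Condition on $H^{(\alpha)}$. By Markov's inequality, it suffices to bound the $L^p$ norm of each
sum by $C_p$ times the square root of the right side. The first sum, and the part $\beta=\kappa$
of the second, have independent centered terms, so \eqref{eq:burkholder} and \eqref{eq:sigma}
apply. Now order the cells. The part $\kappa<\beta$ equals
$\sum_\beta H_{\alpha\beta}W_\beta$ with $W_\beta:=\sum_{\kappa<\beta}A_{\beta\kappa}H_{\kappa\alpha}$.
Its terms are martingale differences. Since $H_{\alpha\beta}$ and $W_\beta$ are independent,
\eqref{eq:burkholder} applied to $W_\beta$ gives
$\norm{H_{\alpha\beta}W_\beta}_p^2\le C_p\,\sigma_{\alpha\beta}\sum_\kappa\sigma_{\alpha\kappa}\abs{A_{\beta\kappa}}^2$.
Applying \eqref{eq:burkholder} to the sum over $\beta$ gives the required bound. The part
$\kappa>\beta$ is treated symmetrically.
\end{proof}

\subsection{Fluctuation Averaging}

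A family $(t_i)$ of deterministic complex numbers, indexed by cells or by points of $\Z/N\Z$, is
called a \emph{weight} if $\abs{t_i}\le M^{-1}$ and $\sum_i\abs{t_i}\le1$. The following
inequality makes no reference to resolvents. Its proof, in Section~\ref{sec:FA}, uses only
\eqref{eq:burkholder} and the commutativity of the $\E_\alpha$.

\begin{thm}[Fluctuation Averaging]\label{thm:FA}
Let $p\ge2$, and let $X_\alpha$ be complex valued functions of $H$ such that
\[
\E_\alpha X_\alpha=0,\qquad\norm{X_\alpha}_p\le\Phi_1,\qquad
\norm{\F_\beta X_\alpha}_p\le\Phi_2
\]
for all $\alpha$ and all $\beta\ne\alpha$. Then, for every weight $(t_\alpha)$,
\[
\Bigl\|\sum_\alpha t_\alpha X_\alpha\Bigr\|_p\le C_p\bigl(M^{-1/2}\Phi_1+\Phi_2\log N\bigr).
\]
\end{thm}

\subsection{Estimates on \texorpdfstring{$m$, $\Gamma$ and $\Pi$}{m, Gamma and Pi}}

\begin{lem}\label{lem:m}
For $\abs E\le10$ and $0<\eta\le10$ we have
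\begin{equation}\label{eq:m}
c\le\abs m<1,\qquad c\eta\le\Im m\le\abs{1-m^2},\qquad\frac12\le\frac1{\abs{1-m^2}}\le\Gamma.
\end{equation}
Moreover, $\Pi$ is decreasing in $\eta$, and
\begin{equation}\label{eq:Pi}
\Pi\ge cM^{-1/2},\qquad\Im m+\Pi\le2M\eta\,\Pi^2.
\end{equation}
On $\mathbf D$ we have $\eta\ge M^{-1}$.
\end{lem}

\begin{proof}
The imaginary part of $m+m^{-1}=-z$ shows that $\abs m<1$, and then $\abs m^{-1}\le\abs z+1$. By
the integral defining $m$, the ratio $\Im m/\eta$ is decreasing in $\eta$ and at least $c$. Next,
$\abs{1-m^2}=\abs m\abs{m-m^{-1}}\ge(\abs m+\abs m^{-1})\Im m$. Applying $(1-m^2S)^{-1}$ to a
constant vector gives the lower bound on $\Gamma$. The statements on $\Pi$ follow from those on
$\Im m/\eta$ together with $\Pi^2\ge\Im m/(M\eta)$ and $\Pi\ge(M\eta)^{-1}$. On $\mathbf D$ we
have $(M\eta)^{-1}\le\Pi\le12M^{-\gamma}\le1$.
\end{proof}

\section{Proof of the Main Result}

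Fix $\eps\in(0,\gamma/10)$ and put
\[
K:=M^\eps,\qquad\Psi:=K^3\Pi.
\]
We shall prove that $\Lambda\prec K^4\Pi$ on $\mathbf D$. The parameters will be compared by means
of
\begin{equation}\label{eq:small}
M^{-1/2}\le C\Psi,\qquad\Pi/2\le\Gamma\Pi\le6K^{-10}\qquad\text{on }\mathbf D.
\end{equation}
We first draw consequences from the rough bounds
\begin{equation}\label{eq:apriori}
\abs{G_{\alpha\alpha}}\prec K,\qquad
\abs{\Im G^{(\alpha)}_{\beta\beta}}\prec M\eta\,\Psi^2\qquad(\beta\ne\alpha).
\end{equation}
Whenever \eqref{eq:apriori} is assumed, it is assumed uniformly on some subset of $\mathbf D$, and
the conclusions hold uniformly on the same subset. In Section~\ref{sec:induction} we verify
\eqref{eq:apriori} by induction on the scale.

\subsection{Self-consistent Equation}

For every $x\in\Z/N\Z$ let
\[
u_x:=\sum_as_{xa}(G_{aa}-m),\qquad w_x:=\sum_{a\ne-a}r_{xa}G_{a,-a}.
\]
For every cell $\alpha$ we define the blocks
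\[
\Sigma_\alpha:=(\delta_{xy}u_x+\delta_{x,-y}w_x)_{x,y\in\alpha},\qquad
Z_\alpha=(Z_{xy})_{x,y\in\alpha}:=\F_\alpha\bigl(G_{\alpha\alpha}^{-1}\bigr).
\]
If $\alpha=\{x\}$ has one element, then $\Sigma_\alpha=u_x+w_x$. In all cases
$\abs{\Sigma_\alpha}\le2\Lambda$.

\begin{lem}\label{lem:sce}
Assume \eqref{eq:apriori}. Then, for $\beta\ne\alpha$,
\begin{equation}\label{eq:basic}
\abs{Z_\alpha}\prec\Psi,\qquad\abs{G_{\alpha\beta}}\prec K\Psi,\qquad
\abs{G_{\beta\beta}-G^{(\alpha)}_{\beta\beta}}\prec K\Psi^2,
\end{equation}
and we have the self-consistent equation
\begin{equation}\label{eq:sce}
m^{-1}-G_{\alpha\alpha}^{-1}=\Sigma_\alpha-Z_\alpha+O_\prec(K\Psi^2).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:sigma}, \eqref{eq:ward} for $H^{(\alpha)}$ and \eqref{eq:apriori},
\[
\sum_{\kappa\ne\alpha}\sigma_{\alpha\kappa}\abs{G^{(\alpha)}_{\kappa\beta}}^2
\le\frac8{M\eta}\abs{\Im G^{(\alpha)}_{\beta\beta}}\prec\Psi^2.
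\]
We apply Lemma~\ref{lem:LD} to \eqref{eq:schur} and to the first identity in \eqref{eq:minor}.
Since $\abs{H_{\alpha\alpha}}\prec M^{-1/2}$ and $\sum_\beta\sigma_{\alpha\beta}\le2$, this gives
$\abs{Z_\alpha}\prec\Psi$ and $\abs{G_{\alpha\alpha}^{-1}G_{\alpha\beta}}\prec\Psi$. Multiplying
the latter block from the left by $G_{\alpha\alpha}$ proves the second bound in \eqref{eq:basic}.
Multiplying it by $G_{\beta\alpha}$ instead proves the third, by \eqref{eq:minor}.

For \eqref{eq:sce} we apply $\E_\alpha$ to \eqref{eq:schur} and obtain
\[
G_{\alpha\alpha}^{-1}-Z_\alpha=-z-Q,\qquad
Q:=\sum_{\beta\ne\alpha}\E_\alpha\bigl[H_{\alpha\beta}G^{(\alpha)}_{\beta\beta}H_{\beta\alpha}\bigr].
\]
As $\abs{G^{(\alpha)}_{\beta\beta}}\prec K$, the cells $\beta$ with one element contribute
$O_\prec(K/M)$ to $Q$. Suppose that $\beta$ has two elements, and let $x,y\in\alpha$ and
$a,b\in\beta$. Then $h_{by}$ is independent of $h_{xa}$ unless $(b,y)$ is one of the two distinct
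positions $(a,x)$ and $(-a,-x)$. Thus
\[
\E\,h_{xa}h_{by}=\delta_{xy}\delta_{ab}\,s_{xa}+\delta_{x,-y}\delta_{a,-b}\,r_{xa},
\]
and therefore
\[
Q_{xy}=\sum_{a\notin\alpha,\ a\ne-a}
\Bigl(\delta_{xy}s_{xa}G^{(\alpha)}_{aa}+\delta_{x,-y}r_{xa}G^{(\alpha)}_{a,-a}\Bigr)+O_\prec(K/M).
\]
Replacing $G^{(\alpha)}$ by $G$ costs $O_\prec(K\Psi^2)$ by \eqref{eq:basic}. Adding the at most
four indices $a$ that are missing in comparison with $u_x$ and $w_x$ costs $O_\prec(K/M)$. Hence
$Q=m+\Sigma_\alpha+O_\prec(K\Psi^2)$, and \eqref{eq:sce} follows from $-z-m=m^{-1}$.
\end{proof}

\subsection{Auxiliary Estimate}

The last bound in \eqref{eq:basic} provides the stability that Theorem~\ref{thm:FA} requires.

\begin{lem}\label{lem:average}
Assume \eqref{eq:apriori}. Then, uniformly in the weight $(t_x)$,
\[
\Bigl|\sum_xt_xZ_{xx}\Bigr|+\Bigl|\sum_xt_xZ_{x,-x}\Bigr|\prec K^3\Psi^2.
\]
\end{lem}

\begin{proof}
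Let $\beta\ne\alpha$. We have $\abs{\Sigma_\alpha}\prec K$ by \eqref{eq:apriori}, so
$\abs{G_{\alpha\alpha}^{-1}}\prec K$ by Lemma~\ref{lem:sce}. Moreover,
$\abs{G_{\alpha\alpha}-G^{(\beta)}_{\alpha\alpha}}\prec K\Psi^2$, and $K^2\Psi^2\le K^{-1}$ by
\eqref{eq:small}. A Neumann series therefore shows that
\[
V:=G_{\alpha\alpha}^{-1}-\bigl(G^{(\beta)}_{\alpha\alpha}\bigr)^{-1}=O_\prec(K^3\Psi^2).
\]
By \eqref{eq:schur} for $H$ and for $H^{(\beta)}$, both inverses have norm at most
$\abs z+\abs H+\abs H^2/\eta$. Their $L^p$ norms are thus at most $N^{C_p}$, so that
\eqref{eq:moments} applies to $V$ and to $Z_\alpha$. The second inverse is a function of
$H^{(\beta)}$, whence $\F_\beta Z_\alpha=\F_\alpha\F_\beta V$. For every $p\ge2$ we conclude that
\[
\E_\alpha Z_\alpha=0,\qquad\norm{Z_\alpha}_p\prec\Psi,\qquad
\norm{\F_\beta Z_\alpha}_p\le4\norm V_p\prec K^3\Psi^2.
\]
Split each sum in the statement into two sums that contain at most one $x$ from each cell. By
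Theorem~\ref{thm:FA}, their $L^p$ norms are $O_\prec(M^{-1/2}\Psi+K^3\Psi^2)$. The claim follows
from \eqref{eq:small} and \eqref{eq:moments}.
\end{proof}

\subsection{Preliminary Bounds on \texorpdfstring{$\Lambda$}{Lambda}}

We now insert \eqref{eq:sce} into the identity
\begin{equation}\label{eq:inverse}
G_{\alpha\alpha}-m=m\,\bigl(m^{-1}-G_{\alpha\alpha}^{-1}\bigr)\,G_{\alpha\alpha}.
\end{equation}

\begin{pro}\label{pro:quadratic}
Assume \eqref{eq:apriori}. Then
\begin{equation}\label{eq:quadratic}
\Lambda\prec\Gamma\Lambda^2+K^4\Pi,\qquad\abs{1-m^2}\,\abs{m_N-m}\prec\Lambda^2+K^9\Pi^2.
\end{equation}
\end{pro}

\begin{proof}
Put $\Theta:=\Lambda^2+K^3\Psi^2=\Lambda^2+K^9\Pi^2$. The middle factor in \eqref{eq:inverse} is
$O_\prec(\Lambda+\Psi)$ by Lemma~\ref{lem:sce}, and the last factor is $m+O(\Lambda)$. Hence
\begin{equation}\label{eq:linear}
G_{\alpha\alpha}-m=m^2(\Sigma_\alpha-Z_\alpha)+O_\prec(\Theta).
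\end{equation}
We sum the entries $(a,a)$, respectively $(a,-a)$, of \eqref{eq:linear} against a weight $(t_a)$.
Lemma~\ref{lem:average} gives
\begin{align}
\sum_at_a(G_{aa}-m)&=m^2\sum_at_au_a+O_\prec(\Theta),\label{eq:diagonal}\\
\sum_{a\ne-a}t_aG_{a,-a}&=m^2\sum_{a\ne-a}t_aw_a+O_\prec(\Theta).\label{eq:counter}
\end{align}
In \eqref{eq:diagonal} we have absorbed the terms $m^2t_aw_a$ with $a=-a$, whose total size is at
most $2\Lambda/M\le C\Theta$.

For $t_a=s_{xa}$, equation \eqref{eq:diagonal} reads $((1-m^2S)u)_x=O_\prec(\Theta)$. Thus
$\abs{u_x}\prec\Gamma\Theta$. For $t_a=r_{xa}$, equation \eqref{eq:counter} reads
\[
w_x=m^2\sum_{a\ne-a}r_{xa}w_a+O_\prec(\Theta).
\]
Inverting $1-m^2R$ gives $\abs{w_x}\prec\Gamma\Theta$ for $x\ne-x$, and the same equation then
extends this bound to $x=-x$. Now \eqref{eq:linear} yields
$\abs{G_{\alpha\alpha}-m}\prec\Gamma\Theta+\Psi$. The off-diagonal blocks are
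$O_\prec(K\Psi)=O_\prec(K^4\Pi)$ by \eqref{eq:basic}, and $\Gamma K^9\Pi^2\le\Pi$ by
\eqref{eq:small}. This proves the first claim. The second is \eqref{eq:diagonal} with
$t_a=N^{-1}$, because $N^{-1}\sum_au_a=m_N-m$ for the doubly stochastic matrix $S$.
\end{proof}

\begin{lem}\label{lem:start}
On $\mathbf D\cap\{\eta=10\}$ we have \eqref{eq:apriori} and $\Lambda\prec K^4\Pi$.
\end{lem}

\begin{proof}
Here $\abs G$, $\abs{G^{(\alpha)}}$ and $\abs m$ are at most $1/10$, while $M\eta\Psi^2\ge c$.
This gives \eqref{eq:apriori}. By \eqref{eq:inverse} and Lemma~\ref{lem:sce},
$\abs{G_{\alpha\alpha}-m}\le2\Lambda/100+O_\prec(\Psi)$. Including the off-diagonal blocks, we get
$\Lambda\le\Lambda/50+O_\prec(K\Psi)$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:induction}

Let $\mathbf D_k:=\mathbf D\cap\{\eta\ge10K^{-k}\}$. We show by induction on $k$ that
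\eqref{eq:apriori} and $\Lambda\prec K^4\Pi$ hold uniformly on $\mathbf D_k$. The case $k=0$ is
Lemma~\ref{lem:start}. Assume the statement for $k$, and let $z=E+\ii\eta\in\mathbf D_{k+1}$.

We first verify \eqref{eq:apriori} at $z$. Put $\eta':=\min\{K\eta,10\}$, so that
$z':=E+\ii\eta'\in\mathbf D_k$. At $z'$ we have $\Lambda\prec K^4\Pi\le K^{-1}$ and $\abs m\ge c$.
Hence $G_{\alpha\alpha}(z')$ and its inverse are $O_\prec(1)$, and the second identity in
\eqref{eq:minor} gives $\abs{G^{(\alpha)}_{\beta\beta}(z')-m(z')}\prec K^4\Pi(z')$. By
\eqref{eq:Pi} and the monotonicity of $\Pi$,
\[
\abs{\Im G^{(\alpha)}_{\beta\beta}(z')}\prec K^4\bigl(\Im m(z')+\Pi(z')\bigr)
\le2K^4M\eta'\,\Pi(z')^2\le2K^5M\eta\,\Pi(z)^2.
\]
By \eqref{eq:scale} for $H$ and $H^{(\alpha)}$, passing from $z'$ to $z$ increases
$\abs{G_{\alpha\alpha}}$ and $\abs{\Im G^{(\alpha)}_{\beta\beta}}$ by a factor of at most $1+K$.
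Since $\Psi^2=K^6\Pi^2$, this proves \eqref{eq:apriori}. Therefore \eqref{eq:quadratic} holds
uniformly on $\mathbf D_{k+1}$.

It remains to remove the term $\Gamma\Lambda^2$ from \eqref{eq:quadratic}. Let $n:=N^4$, and let
$z_0=E+10\ii,z_1,\dots,z_n=z$ be equally spaced. These points lie in $\mathbf D_{k+1}$. Fix
$\tau\in(0,\delta\eps)$, so that $N^\tau\le K$, and put $\lambda_j:=N^\tau K^4\Pi(z_j)$. This
sequence is nondecreasing. On the segment $[z,z_0]$ the function $\Lambda$ is Lipschitz with
constant $2\eta^{-2}\le2N^2$, so
$\abs{\Lambda(z_j)-\Lambda(z_{j-1})}\le20N^{-2}\le\lambda_j$. Let $D>0$. By
Lemma~\ref{lem:start}, \eqref{eq:quadratic} and a union bound, with probability at least
$1-N^{-D}$ we have
\[
\Lambda(z_0)\le\lambda_0,\qquad
\Lambda(z_j)\le N^\tau\Gamma(z_j)\Lambda(z_j)^2+\lambda_j\quad\text{for all }j.
\]
On this event, suppose that $\Lambda(z_{j-1})\le2\lambda_{j-1}$. Then $\Lambda(z_j)\le3\lambda_j$,
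so \eqref{eq:small} gives
\[
N^\tau\Gamma(z_j)\Lambda(z_j)\le3K^6\,\Gamma(z_j)\Pi(z_j)\le1/2,
\]
and consequently $\Lambda(z_j)\le2\lambda_j$. Thus $\Lambda(z)\le2N^\tau K^4\Pi(z)$ on this event.
As $\tau$ can be taken arbitrarily small and $D$ arbitrarily large, the induction step is
complete.

Since $\eta\ge M^{-1}$ on $\mathbf D$, we have $\mathbf D_k=\mathbf D$ for
$k=\lceil2/\eps\rceil$, which does not depend on $N$. Hence $\Lambda\prec K^4\Pi$ and
\eqref{eq:quadratic} hold on $\mathbf D$. With \eqref{eq:m} and
$\Gamma/(M\eta)\le\Gamma\Pi\le1$, the second bound in \eqref{eq:quadratic} becomes
\[
\abs{m_N-m}\prec\frac{K^9\Pi^2}{\abs{1-m^2}}
\le\frac{2K^9}{M\eta}\Bigl(\frac{\Im m}{\abs{1-m^2}}+\frac\Gamma{M\eta}\Bigr)\le\frac{4K^9}{M\eta}.
\]
Finally, $K\le N^\eps$, where $\eps$ is arbitrarily small, and $\mathbf D$ does not depend on
$\eps$. Both bounds of Theorem~\ref{thm:main} follow.\qed

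\section{Proof of the Fluctuation Averaging}\label{sec:FA}

We adapt the halving argument of \cite[Theorem~4]{BKZ}. For a set $A$ of cells, let $\#A$ be its
cardinality and $\E_A:=\prod_{\alpha\in A}\E_\alpha$.

\begin{lem}\label{lem:martingale}
Let $p\ge2$, and let $U$ and $U_\alpha$ be functions of $H$ in $L^p$ with $\E_\alpha U_\alpha=0$.
For all nonempty sets $A$ and $B$ of cells,
\begin{align}
\Bigl\|\sum_{\alpha\in A}\E_{A\setminus\{\alpha\}}U_\alpha\Bigr\|_p
&\le b_p\sqrt{\#A}\,\max_{\alpha\in A}\norm{U_\alpha}_p,\label{eq:martA}\\
\norm{(1-\E_B)U}_p&\le b_p\sqrt{\#B}\,\max_{\beta\in B}\norm{\F_\beta U}_p.\label{eq:martB}
\end{align}
\end{lem}

\begin{proof}
In \eqref{eq:martA}, the term with index $\alpha$ is annihilated by $\E_\alpha$, and all other
terms are functions of $H^{(\alpha)}$. For $B=\{\beta_1,\dots,\beta_n\}$ we have the telescoping
sum
\[
(1-\E_B)U=\sum_{j=1}^n\E_{\{\beta_{j+1},\dots,\beta_n\}}\F_{\beta_j}U.
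\]
Its $j$-th term is annihilated by $\E_{\beta_j}$, and all earlier terms are functions of
$H^{(\beta_j)}$. So in both sums each term has mean zero given the earlier ones, and
\eqref{eq:burkholder} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FA}]
For a set $A$ of cells put
\[
Y_A:=\sum_{\alpha\in A}\E_{A\setminus\{\alpha\}}X_\alpha,\qquad
\Delta_A:=\sum_{\alpha\in A}X_\alpha-Y_A.
\]
By \eqref{eq:martA}, $\norm{Y_A}_p\le b_p\sqrt{\#A}\,\Phi_1$. If $A$ and $B$ are disjoint, then
$Y_{A\cup B}=\E_BY_A+\E_AY_B$, and hence
\begin{equation}\label{eq:halving}
\Delta_{A\cup B}=\Delta_A+\Delta_B+(1-\E_B)Y_A+(1-\E_A)Y_B.
\end{equation}
We use \eqref{eq:martA} with $U_\alpha=(1-\E_B)X_\alpha$, and then \eqref{eq:martB}, to get
\[
\norm{(1-\E_B)Y_A}_p\le b_p^2\sqrt{\#A\,\#B}\;\Phi_2\le\tfrac12b_p^2\,(\#A+\#B)\,\Phi_2.
\]
The same bound holds for $(1-\E_A)Y_B$. We claim that
$\norm{\Delta_I}_p\le b_p^2\,l\,(\#I)\,\Phi_2$ whenever $\#I\le2^l$. Indeed, $\Delta_I=0$ if
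$\#I\le1$. Otherwise we split $I$ into two nonempty sets of size at most $2^{l-1}$, and the claim
follows from \eqref{eq:halving} by induction on $l$. Thus every set $I$ of cells satisfies
\begin{equation}\label{eq:unweighted}
\Bigl\|\sum_{\alpha\in I}X_\alpha\Bigr\|_p\le C_p\bigl(\sqrt{\#I}\,\Phi_1+(\#I)\,\Phi_2\log N\bigr).
\end{equation}

To include the weight, let $\theta_k:=2^{-k}M^{-1}$ and
$I_k:=\{\alpha;\ \theta_k/2<\abs{t_\alpha}\le\theta_k\}$ for $k\ge0$. Then
\[
\sum_k\theta_k\,\#I_k\le2,\qquad
\sum_k\theta_k\sqrt{\#I_k}\le\sum_k\sqrt{2\theta_k}\le CM^{-1/2}.
\]
For $\alpha\in I_k$, the variables $t_\alpha X_\alpha$ satisfy the hypotheses with
$\theta_k\Phi_1$ and $\theta_k\Phi_2$ in place of $\Phi_1$ and $\Phi_2$. Applying
\eqref{eq:unweighted} to them and summing over $k$ proves the theorem.
\end{proof}

\end{document}
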